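\documentclass{amsart}
\usepackage{amsmath, amssymb}
\usepackage{hyperref}

\newtheorem{Teo}{Theorem}[section]
\newtheorem{Def}[Teo]{Definition}
\newtheorem{Prop}[Teo]{Proposition}
\newtheorem{Lem}[Teo]{Lemma}
\newtheorem{Cor}[Teo]{Corollary}
\theoremstyle{definition}
\newtheorem{Obs}[Teo]{Remark}

\newcommand{\kb}{\overline K}
\newcommand{\La}{\Lambda}
\newcommand{\vv}{\mathcal V}
\newcommand{\dd}{\mathcal D}
\newcommand{\uu}{\mathcal U}
\newcommand{\cc}{\mathcal C}
\newcommand{\omu}{\overline\mu}
\newcommand{\oeta}{\overline\eta}
\newcommand{\kp}{\operatorname{KP}}
\newcommand{\mink}{\operatorname{Min}_K}
\newcommand{\resk}{\operatorname{res}_K}
\newcommand{\inm}{\operatorname{in}_\mu}
\newcommand{\aut}{\operatorname{Aut}}
\newcommand{\ty}{\mathbf t}
\newcommand{\smu}{\sim_\mu}
\newcommand{\dmu}{\mid_\mu}

\title{An elementary approach to key polynomials and balls}
\author{Claude}
\date{Autonomous unpublished manuscript}
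\keywords{key polynomials, ultrametric balls, tangent directions, abstract key polynomials, limit key polynomials}
\subjclass[2020]{Primary 13A18}

\begin{document}

\begin{abstract}
Nart, Novacoski and Peruginelli proved that the key polynomials for a valuation $\mu$ of $K(x)$ are the minimal polynomials of the elements of least degree in the maximal open subballs of a ball attached to $\mu$. We prove this in about a page, using only evaluation at a point and Euclidean division. The correspondence between tangent directions and open balls modulo the decomposition group then follows from the conjugation theorem. The lifting theorem on which the original proof rests becomes a consequence. We also give short proofs of the descriptions of abstract and limit key polynomials in terms of balls.
\end{abstract}

\maketitle

\section{Introduction}

Let $(K,v)$ be an arbitrary valued field. Extend $v$ to an algebraic closure $\kb$, keeping the name $v$, and let $\La$ be a divisible ordered abelian group containing $v\kb$. A pair $(a,\delta)\in\kb\times\La$ determines two balls
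\[
B(a,\delta)=\{b\in\kb\mid v(b-a)\ge\delta\},\qquad B^\circ(a,\delta)=\{b\in\kb\mid v(b-a)>\delta\},
\]
and a \emph{monomial} valuation on $\kb[x]$,
\[
v_{a,\delta}\Big(\sum\nolimits_k a_k(x-a)^k\Big)=\min_k\{v(a_k)+k\delta\}.
\]
Write $p_K(c)$ for the minimal polynomial over $K$ of $c\in\kb$, and $\deg_Kc$ for its degree. For $S\subseteq\kb$, let $\mink S$ consist of the elements of $S$ of least degree over $K$.

Key polynomials go back to Mac Lane \cite{ML}, who used them to build all extensions to $K(x)$ of a discrete valuation of rank one. Vaqui\'e \cite{Vaq} removed the restriction on $v$. A second approach to these extensions, due to Alexandru, Popescu and Zaharescu \cite{APZ1,APZ2}, works with the valuations $v_{a,\delta}$. The two were compared in \cite{PP,N,Vaq2}. For the restriction $\mu$ of $v_{a,\delta}$ to $K[x]$, Nart, Novacoski and Peruginelli \cite[Theorem 5.5]{NNP} described the whole set of key polynomials:
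\begin{equation}\label{main}
\kp(\mu)=\{p_K(c)\mid c\in B(a,\delta),\ c\in\mink B^\circ(c,\delta)\}.
\end{equation}
The purpose of this paper is to give a simpler proof of this theorem, in the same generality.

The proof in \cite{NNP} first writes $\kp(\mu)$ as the union of the tangent directions determined by the valuations $\eta>\mu$. This uses ordinary augmentations and a theorem of Vaqui\'e. It then lifts each inequality $\mu<\eta$ to $\kb[x]$. The lifting theorem \cite[Theorem 3.1]{NNP} is the difficult step. It relies on the rigidity of valuative trees under henselization \cite{Rig}, on a comparison of the units of the graded algebras over $K$ and over $\kb$, and on Novacoski's formula for the function $\epsilon_\mu$. We know of no other published proof of \eqref{main} in this generality.

None of these tools is needed. Instead of the valuations $\eta$, we compare $\mu$ with the map $f\mapsto v(f(c))$, for $c\in B(a,\delta)$. This map exceeds $\mu$ exactly on the polynomials with a root in $B^\circ(c,\delta)$. If $c$ has least degree in this ball, one Euclidean division shows that these are the polynomials that are $\mu$-divisible by $p_K(c)$. Both inclusions in \eqref{main} follow, once we know that a key polynomial has a root in $B(a,\delta)$; and this comes from inverting one element of a field $K(c)$. The complete argument is in Section \ref{subsecMain}. It assumes no result beyond the fact that $v_{a,\delta}$ is a valuation.

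In the rest of Section \ref{secKP} we match the tangent directions of $\mu$ with the open balls of radius $\delta$ in $B(a,\delta)$, modulo the decomposition group (Theorem \ref{classes} and Corollary \ref{tangent}). Section \ref{secAKP} treats abstract key polynomials. In Section \ref{secLift} we reverse the logical order of \cite{NNP} and deduce the lifting theorem from \eqref{main}. Section \ref{secLKP} treats limit key polynomials. Thus all three descriptions in \cite{NNP} are proved here. For these complements we quote only the extension and conjugation theorems for valuations, and the fact that an inverse limit of nonempty finite sets over a directed set is nonempty. We do not revisit the applications to complete sets and Mac Lane--Vaqui\'e chains given in \cite{NNP}.

The theorems below are those of \cite{NNP}; our contribution is the route to them. Its ingredients also have a history. Dividing by a polynomial of least degree on which two valuations differ is an idea of Mac Lane and Vaqui\'e (see \cite[Theorem 1.15]{Vaq}), which we apply to the evaluation map. Computing $\mu$ on polynomials of small degree by evaluation is the basis of the theory of minimal pairs \cite[Theorem 2.1]{APZ1}, and comparing two conjugate centers through such values appears in \cite[Theorem 2.2]{APZ2}. Lemma \ref{eval} is the computation on linear factors found in the proof of \cite[Lemma 5.3]{NNP}. Lemma \ref{inverse} is a direct proof, by the usual B\'ezout device, of one implication of \cite[Corollary 3.10]{NNP}. Recently Dutta and Mahboub \cite{DM} used conjugation, in place of rigidity, to decide when two monomial valuations have the same restriction to $K[x]$; we use conjugation in a similar spirit.

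\section{Preliminaries}

Let $\vv$ be the set of $\La$-valued extensions of $v$ to $K(x)$. We write $\mu\le\eta$ if $\mu(f)\le\eta(f)$ for all $f\in K[x]$, and we order valuations on $\kb(x)$ in the same way. Restriction from $\kb(x)$ to $K(x)$ is denoted by $\resk$. An \textbf{extension} of $\mu\in\vv$ is a $\La$-valued valuation on $\kb(x)$ that extends both $\mu$ and the valuation $v$ of $\kb$.

\subsection{Key polynomials}
Let $\mu\in\vv$. We write $f\smu g$ if $\mu(f-g)>\mu(f)$. This is an equivalence relation on the nonzero polynomials. We write $\phi\dmu f$ if $f\smu g\phi$ for some $g\in K[x]$.

\begin{Def}
A monic nonconstant $\phi\in K[x]$ is a \textbf{key polynomial} for $\mu$ if, for all nonzero $f,g\in K[x]$,
\begin{enumerate}
\item[(K1)] $\phi\dmu fg$ implies $\phi\dmu f$ or $\phi\dmu g$;
\item[(K2)] $\phi\dmu f$ implies $\deg f\ge\deg\phi$.
\end{enumerate}
The set of these polynomials is $\kp(\mu)$.
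\end{Def}

This is Mac Lane's definition. It is the same as the one in \cite{NNP}: in the graded algebra of $\mu$, the relation $\phi\dmu f$ says that $\inm f$ lies in the ideal generated by $\inm\phi$, and primality of a homogeneous ideal is tested on homogeneous elements.

For $\mu<\eta$ in $\vv$, the \textbf{tangent direction} $\ty(\mu,\eta)$ consists of the monic $\phi\in K[x]$ of least degree with $\mu(\phi)<\eta(\phi)$.

\subsection{Balls}
Every element of a ball is a center of it. By definition,
\begin{equation}\label{linear}
v_{a,\delta}(x-b)=\min\{\delta,v(a-b)\}\qquad\text{for all }b\in\kb.
\end{equation}
Since polynomials over $\kb$ split, it follows that $v_{a,\delta}=v_{c,\delta}$ for every $c\in B(a,\delta)$. We also put $v_{c,\infty}(f)=v(f(c))$, so that \eqref{linear} holds for the radius $\infty$ too.

A nonzero $f\in K[x]$ with a root $c$ is a multiple of $p_K(c)$. Hence, for $S\subseteq\kb$, the set $p_K(\mink S)$ consists of the monic polynomials of least degree having a root in $S$.

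\subsection{The decomposition group}
This subsection is not used in the proof of \eqref{main}. Let
\[
\dd=\{\sigma\in\aut(\kb/K)\mid v\circ\sigma=v\}.
\]
Automorphisms of $\kb$ act on $\kb(x)$ by fixing $x$. For $\sigma\in\dd$ we have $\sigma B^\circ(c,\delta)=B^\circ(\sigma c,\delta)$ and, by \eqref{linear}, $v_{c,\delta}\circ\sigma^{-1}=v_{\sigma c,\delta}$.

We use the conjugation theorem \cite[Theorem 3.2.15]{EP} in the following form: \emph{if $K\subseteq L\subseteq\kb$ is an intermediate field and a $\La$-valued valuation $w$ on $\kb$ agrees with $v$ on $L$, then $w=v\circ\tau$ for some $\tau\in\aut(\kb/L)$.} The theorem is usually stated for valuation rings; the values agree as well because $v\kb/vL$ is a torsion group.

In particular, every $\mu\in\vv$ has an extension. Indeed, $\mu$ extends to some valuation on $\kb(x)$, with values in the divisible group $\La$. Its restriction to $\kb$ is $v\circ\tau$ for some $\tau\in\aut(\kb/K)$, and we compose with $\tau^{-1}$.

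\begin{Lem}\label{conj}
If $c,d\in\kb$ satisfy $v(f(c))=v(f(d))$ for all $f\in K[x]$, then $d=\sigma c$ for some $\sigma\in\dd$.
\end{Lem}

\begin{proof}
Taking $f=p_K(c)$, we see that $d=\rho c$ for some $\rho\in\aut(\kb/K)$. The valuations $v\circ\rho$ and $v$ agree on $K[c]=K(c)$, so $v\circ\rho=v\circ\tau$ with $\tau\in\aut(\kb/K(c))$. Take $\sigma=\rho\tau^{-1}$.
\end{proof}

\section{Key polynomials}\label{secKP}

Fix any $(a,\delta)\in\kb\times\La$, and put
\[
\mu=\resk(v_{a,\delta}),\qquad B=B(a,\delta),\qquad \uu=\{c\in B\mid c\in\mink B^\circ(c,\delta)\}.
\]

\subsection{Proof of the main theorem}\label{subsecMain}

\begin{Lem}\label{eval}
Let $c\in B$, $\delta<\epsilon\le\infty$ and $0\ne f\in K[x]$. Then $\mu(f)\le v_{c,\epsilon}(f)$, with strict inequality if and only if $f$ has a root in $B^\circ(c,\delta)$.
\end{Lem}

\begin{proof}
We have $v_{a,\delta}=v_{c,\delta}$. On a linear factor $x-b$ of $f$, the two values are $\min\{\delta,v(c-b)\}\le\min\{\epsilon,v(c-b)\}$. They differ exactly when $v(c-b)>\delta$.
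\end{proof}

In this subsection we only need the case $\epsilon=\infty$, which compares $\mu(f)$ with $v(f(c))$.

\begin{Lem}\label{inverse}
If $f\in K[x]$ has no root in $B$, then $\mu(fg-1)>0$ for some $g\in K[x]$. In particular, $f\dmu1$.
\end{Lem}

\begin{proof}
Take $c\in\mink B$. As $f(c)\ne0$, there is $g\in K[x]$ with $\deg g<\deg_Kc$ and $f(c)g(c)=1$. Because of its degree, $g$ has no root in $B$. So the roots $b_1,\dots,b_n$ of $fg$, listed with multiplicity, satisfy $v(c-b_i)<\delta$, and
\[
fg=\prod_{i=1}^n\frac{x-b_i}{c-b_i}=\prod_{i=1}^n\Big(1+\frac{x-c}{c-b_i}\Big).
\]
Each fraction $(x-c)/(c-b_i)$ has positive value under $v_{a,\delta}$. Expanding the last product gives the result.
\end{proof}

\begin{Prop}\label{division}
Let $c\in\uu$ and $\phi=p_K(c)$. Write a nonzero $f\in K[x]$ as $f=q\phi+r$ with $\deg r<\deg\phi$. Then $v(f(c))=\mu(r)$, and the following are equivalent.
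\begin{enumerate}
\item[(a)] $f$ has a root in $B^\circ(c,\delta)$.
\item[(b)] $f\smu q\phi$.
\item[(c)] $\phi\dmu f$.
\end{enumerate}
\end{Prop}

\begin{proof}
Since $c\in\uu$, either $r=0$ or $r$ has no root in $B^\circ(c,\delta)$. By Lemma \ref{eval}, $\mu(r)=v(r(c))=v(f(c))$. By the same lemma, (a) means $v(f(c))>\mu(f)$. This is the inequality $\mu(r)>\mu(f)$, which is (b). Clearly (b) implies (c). Finally, if $f\smu g\phi$, then
\[
v(f(c))=v\big((f-g\phi)(c)\big)\ge\mu(f-g\phi)>\mu(f),
\]
which is (a).
\end{proof}

\begin{Teo}\label{mainthm}
We have $\kp(\mu)=p_K(\uu)$. Moreover, if a key polynomial $\phi$ has a root $c\in B$, then $c\in\uu$ and $\phi=p_K(c)$.
\end{Teo}

\begin{proof}
Let $c\in\uu$ and $\phi=p_K(c)$. By Proposition \ref{division}, $\phi\dmu f$ means that $f$ has a root in $B^\circ(c,\delta)$. If a product has such a root, so does one of the factors; and a nonzero polynomial with such a root has degree at least $\deg_Kc$. These are (K1) and (K2).

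Conversely, let $\phi\in\kp(\mu)$. By (K2), $\phi\nmid_\mu1$, so $\phi$ has a root in $B$ by Lemma \ref{inverse}. Let $c$ be any such root. Choose $d\in\mink B^\circ(c,\delta)$ and put $\psi=p_K(d)$. Since $B^\circ(d,\delta)=B^\circ(c,\delta)$, we have $d\in\uu$, and Proposition \ref{division} gives $\phi\smu q\psi$, where $q$ is the quotient of $\phi$ by $\psi$. Thus $\phi\dmu q\psi$. As $\deg q<\deg\phi$, (K2) and (K1) force $\phi\dmu\psi$. By (K2) again,
\[
\deg\phi\le\deg\psi=\deg_Kd\le\deg_Kc\le\deg\phi.
\]
Hence equality holds throughout, so $c\in\uu$ and $\phi=p_K(c)$.
\end{proof}

\subsection{Open balls modulo the decomposition group}
Let $\mathcal O=\{B^\circ(c,\delta)\mid c\in B\}$ be the partition of $B$ into open balls of radius $\delta$. For $O\in\mathcal O$, put $\kp_O=p_K(\mink O)$, and note that $\mink O=O\cap\uu$. Call $O,O'\in\mathcal O$ \textbf{conjugate} if $O'=\sigma O$ for some $\sigma\in\dd$. The next result contains \cite[Corollary 5.6 and Lemma 5.8]{NNP}.

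\begin{Teo}\label{classes}
The sets $\kp_O$, for $O\in\mathcal O$, are the $\smu$-classes of $\kp(\mu)$. We have $\kp_O=\kp_{O'}$ if and only if $O$ and $O'$ are conjugate.
\end{Teo}

\begin{proof}
By Theorem \ref{mainthm}, the union of these sets is $\kp(\mu)$. Fix $c\in\mink O$ and let $\phi=p_K(c)$. Every $\psi\in\kp_O$ has a root in $O$ and has quotient $1$ on division by $\phi$, so $\psi\smu\phi$ by Proposition \ref{division}. Conversely, a key polynomial $\psi\smu\phi$ has a root in $O$ by the same proposition, so $\psi\in\kp_O$ by Theorem \ref{mainthm}.

Conjugate balls give the same set, because $\dd$ preserves minimal polynomials. Suppose that $\kp_O=\kp_{O'}$. Then $\phi=p_K(d)$ for some $d\in\mink O'$. If $r$ is the remainder of $f\in K[x]$ modulo $\phi$, Proposition \ref{division} gives $v(f(c))=\mu(r)=v(f(d))$. By Lemma \ref{conj}, $d=\sigma c$ for some $\sigma\in\dd$, and then $O'=\sigma O$.
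\end{proof}

\subsection{Tangent directions}
To express this in terms of tangent directions we need a known lemma (see \cite[Theorem 1.15]{Vaq} and \cite[Lemma 2.4]{NNP}). We include its proof, which is valid for any $\mu\in\vv$.

\begin{Lem}\label{vaq}
If $\mu<\eta$ in $\vv$, then $\ty(\mu,\eta)$ is a $\smu$-class of $\kp(\mu)$.
\end{Lem}

\begin{proof}
Take $\phi\in\ty(\mu,\eta)$ and a nonzero $f=q\phi+r$, with $\deg r<\deg\phi$. If $\mu(f)<\eta(f)$, then
\[
\mu(r)=\eta(r)\ge\min\{\eta(f),\eta(q\phi)\}>\min\{\mu(f),\mu(q\phi)\},
\]
so $f\smu q\phi$. Conversely, if $f\smu g\phi$, then $\eta(f-g\phi)$ and $\eta(g\phi)$ both exceed $\mu(f)$, and hence so does $\eta(f)$. Thus $\phi\dmu f$ is equivalent to $\mu(f)<\eta(f)$, which gives (K1) and (K2).

Any $\psi\in\ty(\mu,\eta)$ has quotient $1$ on division by $\phi$, so $\psi\smu\phi$. Any key polynomial $\psi\smu\phi$ satisfies $\mu(\psi)<\eta(\psi)$ and, by (K2), $\deg\psi=\deg\phi$. So it lies in $\ty(\mu,\eta)$.
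\end{proof}

\begin{Cor}\label{tangent}
Suppose that $\La\ne0$. The map $O\mapsto\kp_O$ induces a bijection from the conjugacy classes of balls in $\mathcal O$ onto the tangent directions of $\mu$. For $c\in O$ and $\epsilon\in\La$ with $\epsilon>\delta$, we have $\kp_O=\ty(\mu,\resk(v_{c,\epsilon}))$.
\end{Cor}

\begin{proof}
The last assertion is immediate from Lemma \ref{eval}. So every $\kp_O$ is a tangent direction. Now apply Lemma \ref{vaq} and Theorem \ref{classes}.
\end{proof}

\begin{Obs}
The condition $\La\ne0$ only ensures that some $\epsilon>\delta$ exists. Theorems \ref{mainthm} and \ref{classes} do not need it. The value-transcendental case $\delta\notin v\kb$ needs no separate argument either: there $\mathcal O=\{B\}$, and $\kp(\mu)=p_K(\mink B)$ is a single class.
\end{Obs}

\section{Abstract key polynomials}\label{secAKP}

Now let $\mu\in\vv$ be arbitrary, and fix an extension $\omu$. For a nonconstant $f\in K[x]$, write $f(x+y)=\sum_s(\partial_sf)\,y^s$ and put
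\[
\epsilon_\mu(f)=\max\Big\{\frac{\mu(f)-\mu(\partial_sf)}{s}\ \Big|\ s\ge1,\ \partial_sf\ne0\Big\}.
\]
A monic nonconstant $Q\in K[x]$ is an \textbf{abstract key polynomial} for $\mu$ if $\epsilon_\mu(f)<\epsilon_\mu(Q)$ whenever $0<\deg f<\deg Q$ (see \cite{DMS,NS}). Let $\Psi(\mu)$ be the set of these polynomials. The following formula is due to Novacoski \cite[Proposition 3.1]{N}.

\begin{Lem}\label{eps}
The value $\epsilon_\mu(f)$ is the maximum of $\omu(x-b)$ over the roots $b$ of $f$.
\end{Lem}

\begin{proof}
Let $b_1,\dots,b_n$ be the roots, with multiplicity, and let $e$ be this maximum. The quotient $(\partial_sf)/f$ is the $s$-th elementary symmetric function of the elements $1/(x-b_i)$. Each of its terms has value at least $-se$, so $\mu(f)-\mu(\partial_sf)\le se$. If $s$ is the number of indices $i$ with $\omu(x-b_i)=e$, exactly one term has value $-se$, and equality holds.
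\end{proof}

For $\gamma\in\La$, let $S_\gamma=\{b\in\kb\mid\omu(x-b)\ge\gamma\}$. By the ultrametric inequality, $S_\gamma=B(b,\gamma)$ for every $b\in S_\gamma$. Let $\mathcal B$ be the chain of closed balls formed by the nonempty sets $S_\gamma$.

\begin{Obs}
This is the chain used in \cite[Section 4]{NNP}. There $\omu$ is written as $\max_iv_{a_i,\delta_i}$, for one monomial valuation or an increasing family of them, and the chain consists of the closed balls containing some $B(a_i,\delta_i)$. If $b\in S_\gamma$, then $\min\{\delta_i,v(a_i-b)\}\ge\gamma$ for some $i$, so $S_\gamma\supseteq B(a_i,\delta_i)$. Conversely, a closed ball containing $B(a_i,\delta_i)$ can be written as $B(a_i,\gamma)$ with $\gamma\le\delta_i\le\omu(x-a_i)$, so it equals $S_\gamma$.
\end{Obs}

With this description of $\mathcal B$, the argument of \cite[Theorem 1.1]{N} proves \cite[Theorem 4.2]{NNP} for all types of valuations at once.

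\begin{Teo}
We have $\Psi(\mu)=\bigcup_{S\in\mathcal B}p_K(\mink S)$.
\end{Teo}

\begin{proof}
By Lemma \ref{eps}, a nonconstant $f$ has a root in $S_\gamma$ if and only if $\epsilon_\mu(f)\ge\gamma$. So if $Q\in\Psi(\mu)$ and $\gamma=\epsilon_\mu(Q)$, then $Q$ has least degree among the nonzero polynomials with a root in $S_\gamma$. That is, $Q\in p_K(\mink S_\gamma)$. Conversely, if $Q\in p_K(\mink S_\gamma)$ for some $\gamma$, and $0<\deg f<\deg Q$, then $\epsilon_\mu(f)<\gamma\le\epsilon_\mu(Q)$.
\end{proof}

\section{Lifting chains of valuations}\label{secLift}

We now recover \cite[Theorem 3.1]{NNP}. For ordinary augmentations over a Henselian field, the upward half was first proved by Vaqui\'e \cite{Vaq2}.

\begin{Teo}\label{lift}
Let $\mu<\eta$ in $\vv$, with arbitrary extensions $\omu$ and $\oeta$. Let $\phi\in\ty(\mu,\eta)$ and $\delta=\epsilon_\mu(\phi)$. Then $\omu=v_{c,\delta}$ for some root $c$ of $\phi$, and $\omu\circ\sigma^{-1}<\oeta$ for some $\sigma\in\dd$.

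In particular, $\omu$ lies below the extension $\oeta\circ\sigma$ of $\eta$, and $\oeta$ lies above the extension $\omu\circ\sigma^{-1}$ of $\mu$.
\end{Teo}

\begin{proof}
The valuations $\mu$ and $\eta$ agree in degrees less than $\deg\phi$, while $\mu(\phi)<\eta(\phi)$. Hence $\epsilon_\eta(\phi)>\delta$, and $\epsilon_\eta(r)=\epsilon_\mu(r)$ whenever $0<\deg r<\deg\phi$. By Lemma \ref{eps}, $\phi$ has roots $c,d$ with
\[
\omu(x-c)=\delta<\oeta(x-d).
\]

Suppose that $\gamma:=\omu(x-b)>\delta$ for some $b\in\kb$. Then $v_{b,\gamma}\le\omu$, and $\phi$ has no root in $S_\gamma=B(b,\gamma)$. Lemma \ref{inverse}, applied to $\resk(v_{b,\gamma})$, yields $g\in K[x]$ with $\eta(g\phi-1)\ge\mu(g\phi-1)>0$. So $\mu(g\phi)=0=\eta(g\phi)$, contradicting $\mu(\phi)<\eta(\phi)$. Therefore $\omu(x-b)\le\delta$ for all $b$. It follows that $\omu(x-b)=\min\{\delta,v(c-b)\}$ for all $b$; that is, $\omu=v_{c,\delta}$.

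Take a nonzero $r\in K[x]$ with $\deg r<\deg\phi$. By Lemma \ref{vaq} and Theorem \ref{mainthm}, $\phi=p_K(c)$ and $c\in\mink B^\circ(c,\delta)$. So $\mu(r)=v(r(c))$ by Lemma \ref{eval}. On the other hand, each root $b$ of $r$ satisfies
\[
\oeta(x-b)\le\epsilon_\eta(r)=\epsilon_\mu(r)\le\delta<\oeta(x-d),
\]
so $\oeta(x-b)=v(d-b)$. Hence $v(r(d))=\eta(r)=\mu(r)=v(r(c))$. Reducing modulo $\phi$, we get $v(f(d))=v(f(c))$ for all $f\in K[x]$. By Lemma \ref{conj}, $d=\sigma c$ with $\sigma\in\dd$. Then $\omu\circ\sigma^{-1}=v_{d,\delta}<\oeta$, because $\oeta(x-d)>\delta$.
\end{proof}

\begin{Cor}\label{chains}
Let $\{\mu_i\}_{i\in I}$ be a strictly increasing family in $\vv$, indexed by a nonempty totally ordered set with no last element. There is an increasing family $\{\omu_i\}_{i\in I}$ in which each $\omu_i$ is a monomial extension of $\mu_i$. One member $\omu_{i_0}$ may be prescribed.
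\end{Cor}

\begin{proof}
By Theorem \ref{lift}, the extensions of $\mu_i$ form a nonempty finite set $X_i$ of monomial valuations with a common radius $\delta_i$. For $i<j$, each $\oeta\in X_j$ lies above an element of $X_i$. This element is unique: if $v_{c,\delta_i}\le\oeta$ and $v_{c',\delta_i}\le\oeta$, then $v(c-c')\ge\delta_i$. So the $X_i$ form an inverse system of nonempty finite sets, and any point of its limit is a family as required. By Theorem \ref{lift} and the uniqueness just shown, $\dd$ acts transitively on $X_{i_0}$. Composing the family with a suitable element of $\dd$ gives the prescribed member.
\end{proof}

\section{Limit key polynomials}\label{secLKP}

Let $\cc=\{\mu_i\}_{i\in I}$ be as in Corollary \ref{chains}. A polynomial $f\in K[x]$ is \textbf{$\cc$-unstable} if $\mu_i(f)$ is not eventually constant. The set $\kp_\infty(\cc)$ of \textbf{limit key polynomials} consists of the monic $\cc$-unstable polynomials of least degree.

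Take any increasing family $\{v_{a_i,\delta_i}\}_{i\in I}$ of extensions of the $\mu_i$, and let $B_i=B(a_i,\delta_i)$. The last description is \cite[Theorem 6.2]{NNP}.

\begin{Teo}
We have $\kp_\infty(\cc)=p_K\big(\mink\bigcap_{i\in I}B_i\big)$.
\end{Teo}

\begin{proof}
Let $i<j$. Comparing the values of $x-a_i$ gives $a_j\in B_i$ and $\delta_i\le\delta_j$; moreover $\delta_i\ne\delta_j$, since $\mu_i\ne\mu_j$. Thus
\[
B_j\subseteq B^\circ(a_j,\delta_i)\subseteq B_i.
\]
By Lemma \ref{eval}, a nonzero $f$ satisfies $\mu_i(f)<\mu_j(f)$ if and only if it has a root in the middle ball. If $f$ has a root in $\bigcap_iB_i$, this holds for all $i<j$, and $f$ is $\cc$-unstable. Otherwise some $B_i$ avoids the finitely many roots of $f$, and $\mu_j(f)=\mu_i(f)$ for all $j>i$. So the $\cc$-unstable polynomials are the nonzero polynomials with a root in $\bigcap_iB_i$. Taking the monic ones of least degree ends the proof.
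\end{proof}

\end{document}
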